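\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\pt{\partial}
\def\R{\mathbb{R}}
\def\Ric{\mathrm{Ric}}
\def\dv{\mathrm{div}\,}

\begin{document}
\title[Static black holes in nonlinear electrodynamics]{On the uniqueness of static black holes in nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{83C57, 53E10, 53C24}
\keywords{Inverse mean curvature flow, black hole uniqueness, Born--Infeld theory, static potential}

\begin{abstract}
We extend Israel's theorem to Born--Infeld theory and to a large class of other nonlinear electrodynamics: a static asymptotically flat black hole with connected nondegenerate horizon is spherically symmetric. The weak inverse mean curvature flow bounds the mass from below, and the static potential gives the same bound from above.
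\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

On purely electric fields, a theory of nonlinear electrodynamics is determined by its energy density $W(|D|)/4\pi$, where $D$ is the electric displacement. We take $W$ to be a smooth even function on an interval $(-a,a)$, $0<a\leq\infty$, with $W(0)=0$ and $W''>0$. The electric field and the Lagrangian are
\begin{equation*}
 E=\frac{W'(|D|)}{|D|}\,D,\qquad L(s)=sW'(s)-W(s)\geq0 .
\end{equation*}
Our one structural hypothesis is that
\begin{equation}\label{hyp}
 b(s):=\frac{sW''(s)}{W'(s)}\quad\text{is non-increasing on }(0,a).
\end{equation}
Maxwell theory has $W=s^2/2$ and $b=1$. Born--Infeld theory \cite{BI} has
\begin{equation}\label{BI}
 W(s)=\beta^2\big(\sqrt{1+s^2/\beta^2}-1\big),\qquad b(s)=(1+s^2/\beta^2)^{-1}.
\end{equation}
More generally, \eqref{hyp} holds whenever the Lagrangian, as a function of $z=|E|$, is a power series $\ell(z)=\sum_{k\geq1}a_kz^{2k}$ with $a_1>0$ and all $a_k\geq0$. Indeed, $s=\ell'(z)$ and $1/b=d\log\ell'/d\log z$, and $\log\ell'$ is a convex function of $\log z$. This covers the quartic Euler--Heisenberg Lagrangian and the logarithmic and exponential models.

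Let $(M^3,g)$ be a complete, connected, oriented manifold with nonempty compact boundary and interior $\mathring M$. Let $f$ be a function with $f>0$ on $\mathring M$ and $f=0$ on $\pt M$, and let $D$ be a vector field with $|D|<a$. All data are smooth up to the boundary, and we identify vectors with $1$-forms. The field equations for the spacetime $-f^2(dx^0)^2+g$ are
\begin{align}
 &\nabla^2f=f\big(\Ric+2E\otimes D-2W(|D|)\,g\big),\qquad \Delta f=2L(|D|)f,\label{static}\\
 &\dv D=0,\qquad d(fE)=0.\label{maxwell}
\end{align}
A purely magnetic field obeys the same system, with the magnetic induction and its energy density in place of $D$ and $W$. We call a solution a \emph{static black hole} if the complement of a compact set in $M$ is diffeomorphic to the exterior of a ball in $\R^3$, and there
\begin{equation}\label{AF}
\begin{gathered}
 g_{ij}=\Big(1+\frac{2m}{|x|}\Big)\delta_{ij}+o_2(|x|^{-1}),\qquad f=1-\frac m{|x|}+o_1(|x|^{-1}),\\
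 |D|=O(|x|^{-2}).
\end{gathered}
\end{equation}
The constant $m$ is the ADM mass, and $\pt M$ is the horizon. Since it lies at finite distance, the horizon is nondegenerate. Its radius $r_0$ and its charge $q$ are defined by
\begin{equation*}
 |\pt M|=4\pi r_0^2,\qquad \int_{\pt M}\langle D,\nu\rangle\,d\mu=4\pi q,
\end{equation*}
where $\nu$ points into $M$. Note that $|q|/r_0^2<a$.

The spherically symmetric solutions \cite{Hof,PT} live on $[r_0,\infty)\times\mathbb S^2$ and are given by
\begin{equation}\label{model}
\begin{gathered}
 g=f_0^{-2}dr^2+r^2g_{\mathbb S^2},\qquad f=f_0,\qquad D=\frac q{r^2}\,f_0\pt_r,\\
 f_0(r)^2=1-\frac{r_0}r-\frac2r\int_{r_0}^rW(q/s^2)\,s^2ds .
\end{gathered}
\end{equation}
Their mass and surface gravity are
\begin{equation}\label{m0}
 m_0=\frac{r_0}2+\int_{r_0}^\infty W(q/s^2)\,s^2ds,\qquad \kappa_0=\frac1{2r_0}-r_0W(q/r_0^2).
\end{equation}
We prove that there are no other static black holes with connected horizon.

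\begin{thm}\label{main}
Assume \eqref{hyp}, and let $(M,g,f,D)$ be a static black hole with connected horizon. Then $\kappa_0>0$, and $(M,g,f,D)$ is isometric to the solution \eqref{model} with the same horizon radius and the same charge.
\end{thm}

In Born--Infeld theory both charges may be present. We recall the equations for this case in \S\ref{sec:6}.

\begin{cor}\label{cor}
A static Einstein--Born--Infeld black hole with connected horizon, carrying arbitrary electric and magnetic fields, is obtained from \eqref{model} by a constant duality rotation.
\end{cor}

For vacuum and for Maxwell theory, Theorem \ref{main} goes back to Israel \cite{Is67,Is68}. Proofs by the positive mass theorem, which also exclude several nondegenerate horizons, are due to Bunting--Masood-ul-Alam \cite{BM}, Ruback \cite{Ru} and Masood-ul-Alam \cite{Ma}. They were extended to certain theories with scalar fields in \cite{BMG,MS}; see \cite{CCH} for a survey. These arguments rest on explicit algebraic relations between $f$ and the electric potential, and no such relation is available for a general $W$. For nonlinear electrodynamics, the laws of black hole mechanics \cite{Ra}, linear stability criteria for the spherical solutions \cite{MoS} and the absence of solitons \cite{BJS} are known. We know of no earlier analogue of Israel's theorem for Born--Infeld theory or for the other nonlinear models above. Spherical symmetry is not automatic for charged static black holes: it fails with massive vector fields \cite{RW} and with nonminimally coupled scalars \cite{HRSF}. Our method leaves open the cases of disconnected and of degenerate horizons.

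Our argument has parallels with Wei's proof \cite{Wei} of the Minkowski-type inequality in Schwarzschild space, extended to static vacuum manifolds in \cite{Mc}. There a conserved flux is added to a curvature integral so that the result is monotone along the weak inverse mean curvature flow (IMCF) of Huisken--Ilmanen \cite{HI}. The static equation absorbs the Ricci term in the evolution of the mean curvature, and equality forces the leaves to be umbilic. At a vacuum horizon that inequality reads $m\geq r_0/2$. Both mechanisms, the monotonicity and the static identity, have analogues here, but these act in opposite directions.

In the presence of charge the conserved flux is that of $D$, not that of $\nabla f$. We therefore attach it to the Hawking mass $m_H$, as Jang \cite{Ja} did for Maxwell theory (see also \cite{DK}). On the leaves $\Sigma_t$ of the weak IMCF issuing from the horizon, set
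\begin{equation}\label{Q}
 Q(t)=m_H(\Sigma_t)+\int_{r(t)}^\infty W(q/s^2)\,s^2ds,\qquad |\Sigma_t|=4\pi r(t)^2 .
\end{equation}
We show that $Q$ is non-decreasing, which gives $m\geq m_0$.

The main step is the reverse inequality $m\leq m_0$. The static identity, which also appears in \cite{Wei}, survives as an inequality, and it leads to an isoperimetric inequality with weight $f$. This inequality is due to Borghini--Fogagnolo \cite{BF}, and we include a short proof of the case we need. From it we deduce
\begin{equation}\label{two}
 \kappa\leq\kappa_0,\qquad \int_MfL(|D|)\,dv\leq4\pi\int_{r_0}^\infty L(q/r^2)\,r^2dr ,
\end{equation}
where $\kappa=|\nabla f|$ on $\pt M$. The second estimate is a comparison of Talenti type \cite{Ta}, and it is the only place where \eqref{hyp} enters. By the equation for $\Delta f$, the mass is a positive combination of the two left-hand sides in \eqref{two}. Hence $m=m_0$, the function $Q$ is constant, and the flow reveals the symmetry. The plan of confronting a Penrose-type inequality with a reverse inequality for static solutions was used for Kottler metrics by Chru\'sciel--Simon \cite{CS} and Lee--Neves \cite{LN}. Harvie--Wang \cite{HW} derived static vacuum uniqueness theorems from the Minkowski-type inequality.

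Section \ref{sec:2} records what we need from \cite{HI}. Section \ref{sec:3} contains the computations for smooth flows. We prove $m\geq m_0$ in \S\ref{sec:4} and $m\leq m_0$ in \S\ref{sec:5}. The equality case is analysed in \S\ref{sec:6}.

\section{Weak solution of IMCF}\label{sec:2}

For a surface $\Sigma\subset M$ we write $\nu$, $H$, $A$, $\mathring A$ and $K$ for the outward unit normal, the mean curvature, the second fundamental form, its trace-free part and the Gauss curvature. The scalar curvature of $g$ is $R$. If $|\Sigma|=4\pi r^2$, the Hawking mass is
\begin{equation*}
 m_H(\Sigma)=\frac r2\Big(1-\frac1{16\pi}\int_\Sigma H^2d\mu\Big).
\end{equation*}
A classical solution of IMCF moves with velocity $\nu/H$. The weak solution is a function $u$ satisfying $\dv(\nabla u/|\nabla u|)=|\nabla u|$ in a variational sense, and its level sets may jump.

Following \cite{HI}, we call a connected asymptotically flat $3$-manifold an \emph{exterior region} if its boundary is compact and minimal and it contains no other compact immersed minimal surface. The next statement collects Theorem 3.1, Lemmas 1.6, 2.4, 4.1, 4.2 and 7.4, the Geroch monotonicity formula 5.8, and the properties of level sets in \S1 of that paper.

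\begin{thm}[\cite{HI}]\label{HI}
Let $(M,g)$ be an exterior region with $R\geq0$, ADM mass $m$, and connected boundary of area $4\pi r_0^2$. Then $M$ is diffeomorphic to $\R^3$ minus an open ball. There is a proper, locally Lipschitz weak solution $u$ of IMCF with $u=0$ on $\pt M$ and $u>0$ on $\mathring M$. Put $\Sigma_0=\pt M$, and for $t>0$ put $\Sigma_t=\pt\{u<t\}$ and $\Sigma_t'=\pt\{u>t\}$.
\begin{itemize}
\item[(a)] $\Sigma_t$ and $\Sigma_t'$ are closed $C^{1,\alpha}$ surfaces with bounded weak mean curvature, and $\Sigma_t$ is connected. In $C^1$ we have $\Sigma_s\to\Sigma_t$ as $s\nearrow t$ and $\Sigma_s\to\Sigma_t'$ as $s\searrow t$. Moreover $H=0$ on $\Sigma_t'\setminus\Sigma_t$.
\item[(b)] $|\Sigma_t|=4\pi r(t)^2$, where $r(t)=r_0e^{t/2}$.
\item[(c)] For almost every $t$, $H$ is positive almost everywhere on $\Sigma_t$, and $A$ and $\nabla^\Sigma\log H$ exist weakly in $L^2$. For $0\leq t_1<t_2$,
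\begin{equation*}
 m_H(\Sigma_{t_2})-m_H(\Sigma_{t_1})\geq\int_{t_1}^{t_2}\frac{r(t)}{32\pi}\int_{\Sigma_t}\big(2|\nabla^\Sigma\log H|^2+|\mathring A|^2+R\big)d\mu\,dt .
\end{equation*}
\item[(d)] $\lim_{t\to\infty}m_H(\Sigma_t)\leq m$.
\item[(e)] If $\Sigma_t=\Sigma_t'$ is smooth with $H>0$, then the weak flow agrees with the classical one on some interval $[t,t+\delta)$.
\end{itemize}
\end{thm}

\section{The smooth case}\label{sec:3}

From now on $(M,g,f,D)$ is a static black hole with connected horizon. The equations \eqref{static} imply
\begin{gather}
 R=4W(|D|)\geq0,\label{R}\\
 f\Ric-\nabla^2f+(\Delta f)g=2f\big(\langle E,D\rangle g-E\otimes D\big)\geq0 .\label{NEC}
\end{gather}
The inequality \eqref{NEC} is the null energy condition. On $\pt M$ we have $\nabla^2f=0$, so $\kappa=|\nabla f|$ is constant there. It is positive by the Hopf lemma, and hence $\pt M$ is totally geodesic.

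Along a smooth flow with velocity $\varphi\nu$,
\begin{equation}\label{evol}
 \pt_td\mu=\varphi H\,d\mu,\qquad \pt_tH=-\Delta_\Sigma\varphi-\varphi\big(|A|^2+\Ric(\nu,\nu)\big).
\end{equation}
We use the speeds $\varphi=1/H$ and $\varphi=f$.

\subsection{The speed $1/H$}
The conservation of charge enters through the following estimate, which needs little regularity.

\begin{lem}\label{jensen}
Let $\Sigma$ be $\pt M$, or a closed $C^1$ surface which together with $\pt M$ bounds a bounded open set. If $|\Sigma|=4\pi r^2$, then
\begin{equation*}
 \int_\Sigma R\,d\mu\geq16\pi r^2\,W(q/r^2),
\end{equation*}
with equality only if $D=qr^{-2}\nu$ on $\Sigma$.
\end{lem}
\begin{proof}
Since $\dv D=0$, the mean value of $\langle D,\nu\rangle$ on $\Sigma$ is $q/r^2$. The function $W$ is even and strictly convex, so $W(|D|)\geq W(\langle D,\nu\rangle)$, with equality only where $D$ is normal. Now apply Jensen's inequality and \eqref{R}.
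\end{proof}

For a classical solution of IMCF by connected surfaces, \eqref{evol}, the Gauss equation and the Gauss--Bonnet theorem give Geroch's inequality
\begin{equation*}
 \frac d{dt}m_H(\Sigma_t)\geq\frac r{32\pi}\int_{\Sigma_t}\big(2|\nabla^\Sigma\log H|^2+|\mathring A|^2+R\big)d\mu .
\end{equation*}
If the surfaces enclose the horizon, Lemma \ref{jensen} bounds the right side from below by $\frac12r^3W(q/r^2)$. As $r'=r/2$, this is the rate at which the integral in \eqref{Q} decreases. Thus $Q'\geq0$ in the smooth case.

\subsection{The speed $f$}
For any surface, $\Delta_\Sigma f=\Delta f-\nabla^2f(\nu,\nu)-H\langle\nabla f,\nu\rangle$. So \eqref{NEC} gives
\begin{equation}\label{key}
 \Delta_\Sigma f+f\Ric(\nu,\nu)\geq-H\langle\nabla f,\nu\rangle .
\end{equation}
In vacuum this is the identity behind the monotonicity in \cite{Wei}. The flow with speed $f$ is the normal exponential map of the metric $\tilde g=f^{-2}g$. This metric is complete on $\mathring M$, because $f$ is at most a constant times the distance to $\pt M$. The next lemma is a form of the Willmore-type inequality of \cite{BF}, and the computation in its proof is that of Brendle \cite{Br}.

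\begin{lem}\label{willmore}
Let $S$ be a nonempty smooth surface of finite area, properly immersed in $\mathring M$ with bounded image. Let $\nu$ be a unit normal along $S$ for which $H\leq\Lambda f$, where $\Lambda\geq0$ is constant. Suppose that every point outside some compact set is joined to $S$ by a shortest $\tilde g$-geodesic which leaves $S$ in the direction $\nu$. Then $\Lambda^2|S|\geq16\pi$.
\end{lem}
\begin{proof}
For $y\in S$ let $x(y,\tau)$ be the $\tilde g$-geodesic of unit speed which starts in the direction $\nu$. Let $\tau_*(y)$ be the supremum of the times up to which it realizes the distance from $S$. For $\tau<\tau_*(y)$ there are no focal points, so the nearby geodesics form a smooth solution of $\pt_\tau x=f\nu$. Let $J(y,\tau)$ be the ratio of its area element to that of $S$, both measured with $g$, and let $\theta=H/f$. Since $\pt_\tau f=f\langle\nabla f,\nu\rangle$, \eqref{evol} and \eqref{key} give
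\begin{equation*}
 \pt_\tau\log J=f^2\theta,\qquad \pt_\tau\theta\leq-|A|^2\leq-\tfrac12f^2\theta^2 .
\end{equation*}
Therefore $\sqrt J$ is a concave function of $\sigma=\int_0^\tau f^2d\tau'$, and
\begin{equation*}
 \sqrt J\leq1+\tfrac12\Lambda\sigma .
\end{equation*}

Fix $\epsilon\in(0,1)$. The set $\{f\geq1+\epsilon\}$ is a compact subset of $\mathring M$, and the time which a minimizing geodesic spends in it is at most its $\tilde g$-diameter. Hence $\sigma\leq(1+\epsilon)^2\tau+C_\epsilon$, uniformly in $y$.

By \eqref{AF} and the hypothesis on $\nu$, there is $\rho$ such that, for all large $T$, the points $x(y,\tau)$ with $\tau<\min\{T,\tau_*(y)\}$ cover almost all of $\{\rho<|x|<(1-\epsilon)T\}$. The measure $f^{-1}dv$ pulls back to $J\,d\tau\,d\mu$. So the area formula yields, as $T\to\infty$,
\begin{equation*}
 \frac{4\pi}3(1-\epsilon)^3T^3+o(T^3)\leq|S|\,\frac{\Lambda^2}{12}(1+\epsilon)^4T^3+O(T^2).
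\end{equation*}
Divide by $T^3$, let $T\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\section{The monotonicity}\label{sec:4}

We first check that the weak flow is available.

\begin{lem}\label{exterior}
$(M,g)$ is an exterior region. In particular, $M$ is simply connected.
\end{lem}
\begin{proof}
Consider a closed connected immersed minimal surface in $M$. If it meets $\pt M$, its image is $\pt M$ by the strong maximum principle. Otherwise it lies in $\mathring M$. In that case let $S$ be its unit normal bundle, with the tautological normal $\nu$. Lemma \ref{willmore} applies with $\Lambda=0$ and gives a contradiction. The last assertion follows from Theorem \ref{HI}.
\end{proof}

Let $\Sigma_t$ be the weak flow of Theorem \ref{HI}, and define $Q$ by \eqref{Q}.

\begin{prop}\label{mono}
The function $Q$ is non-decreasing on $[0,\infty)$, and $m\geq m_0$. If $m=m_0$, then $Q\equiv m_0$, and for almost every $t$ the surface $\Sigma_t$ satisfies
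\begin{equation}\label{equality}
 H=\mathrm{const},\qquad \mathring A=0,\qquad D=qr(t)^{-2}\nu .
\end{equation}
\end{prop}
\begin{proof}
Parts (b) and (c) of Theorem \ref{HI} give, for $0\leq t_1<t_2$,
\begin{align*}
 Q(t_2)-Q(t_1)\geq{}&\int_{t_1}^{t_2}\frac r{32\pi}\int_{\Sigma_t}\big(2|\nabla^\Sigma\log H|^2+|\mathring A|^2\big)d\mu\,dt\\
 &+\int_{t_1}^{t_2}\frac r{32\pi}\Big(\int_{\Sigma_t}R\,d\mu-16\pi r^2W(q/r^2)\Big)dt ,
\end{align*}
where $r=r(t)$. Each $\Sigma_t$ is a $C^1$ surface enclosing the horizon, whatever jumps have occurred. So the second integrand is nonnegative by Lemma \ref{jensen}, and $Q$ is non-decreasing.

The horizon is minimal, so $Q(0)=m_0$. Since $W(q/s^2)=O(s^{-4})$, the integral in \eqref{Q} tends to zero, and part (d) gives $\lim_{t\to\infty}Q(t)\leq m$. Hence $m\geq m_0$. If equality holds, $Q$ is constant and both integrands vanish for almost every $t$. As $\Sigma_t$ is connected, this gives \eqref{equality}.
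\end{proof}

\section{The reverse inequality}\label{sec:5}

\subsection{The weighted isoperimetric inequality}
The following result is a special case of the isoperimetric inequality of \cite{BF}. As there, and as in Kleiner's work \cite{Kl}, it comes from applying a Willmore-type inequality to a minimizer.

\begin{prop}\label{iso}
Let $U\subset M$ be a bounded, relatively open set which contains $\pt M$ and whose relative boundary is a smooth surface $\Sigma$. Then
\begin{equation}\label{isoeq}
 |\Sigma|^{3/2}\geq|\pt M|^{3/2}+3\sqrt{4\pi}\int_Uf\,dv .
\end{equation}
\end{prop}
\begin{proof}
Extend $(M,g)$ smoothly by a collar $N$ behind $\pt M$. For a Borel set $V\subset M$, let $P(V)$ be the perimeter of $V\cup N$ in $M\cup N$. Thus $P(\emptyset)=|\pt M|$ and $P(U)=|\Sigma|$. Choose $\chi\in C_c^\infty(M)$ with $0\leq\chi\leq1$ and $\chi=1$ on $U$. If \eqref{isoeq} fails, there is $c\in(0,3\sqrt{4\pi})$ such that the functional
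\begin{equation*}
 \mathcal F(V)=P(V)^{3/2}-c\int_V\chi f\,dv
\end{equation*}
satisfies $\mathcal F(U)<\mathcal F(\emptyset)$.

Take $\rho$ so large that $\chi=0$ on $\{|x|\geq\rho\}$ and that the unit normal field $Z$ of the coordinate spheres has $\dv Z>0$ there. By compactness and lower semicontinuity, $\mathcal F$ has a minimizer $V$ among the sets disjoint from $\{|x|>\rho+1\}$. For almost every $\rho'>\rho$, the divergence theorem gives
\begin{equation*}
 P(V\setminus\{|x|>\rho'\})\leq P(V)-\int_{V\cap\{|x|>\rho'\}}\dv Z\,dv .
\end{equation*}
So $V\cap\{|x|>\rho\}$ is a null set, and the outer constraint is inactive. Moreover $V$ has positive volume, since $\mathcal F(V)<\mathcal F(\emptyset)$. As $\mathring M$ is connected and $V$ is bounded, $V$ has positive perimeter in $\mathring M$.

Minimality implies $P(V)\leq P(V')+C\,\mathrm{vol}(V\triangle V')$ for all local modifications $V'$ of $V$ in $\mathring M$. By the regularity theory for such almost minimizers in dimension three \cite[Part III]{Mag}, after a change on a null set, $S=\pt V\cap\mathring M$ is a nonempty, properly embedded $C^{1,\alpha}$ surface in $\mathring M$. The first variation gives
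\begin{equation*}
 \tfrac32P(V)^{1/2}H=c\chi f\qquad\text{on }S .
\end{equation*}
Hence $S$ is smooth and $H\leq\Lambda f$, where $\Lambda=\frac23cP(V)^{-1/2}$. A shortest $\tilde g$-geodesic from $S$ to a point outside $\overline V$ exists by completeness, and it leaves $S$ along the outward normal. Lemma \ref{willmore} now gives
\begin{equation*}
 16\pi\leq\Lambda^2|S|\leq\Lambda^2P(V)=\tfrac49c^2<16\pi ,
\end{equation*}
a contradiction.
\end{proof}

\subsection{The surface gravity}
\begin{prop}\label{kappa}
We have
\begin{equation}\label{visser}
 \kappa\leq\frac1{2r_0}\Big(1-\frac1{8\pi}\int_{\pt M}R\,d\mu\Big)\leq\kappa_0 .
\end{equation}
\end{prop}
\begin{proof}
Let $U_\epsilon$ be the $\epsilon$-neighbourhood of $\pt M$, with relative boundary $\Gamma_\epsilon$. The horizon is totally geodesic, so the Gauss equation gives $-\Ric(\nu,\nu)=K-R/2$ on it. By \eqref{evol} with $\varphi=1$,
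\begin{align*}
 |\Gamma_\epsilon|&=|\pt M|+\frac{\epsilon^2}2\int_{\pt M}\Big(K-\frac R2\Big)d\mu+O(\epsilon^3),\\
 \int_{U_\epsilon}f\,dv&=\frac{\epsilon^2}2\kappa|\pt M|+O(\epsilon^3).
\end{align*}
Comparing the terms of order $\epsilon^2$ in \eqref{isoeq}, we find
\begin{equation*}
 \int_{\pt M}\Big(K-\frac R2\Big)d\mu\geq8\pi\kappa r_0 .
\end{equation*}
Since $\pt M$ is connected, $\int_{\pt M}K\,d\mu\leq4\pi$, which proves the first inequality in \eqref{visser}. The second is Lemma \ref{jensen} with $\Sigma=\pt M$.
\end{proof}

The proof of the first inequality in \eqref{visser} uses no property of the matter except the inequality in \eqref{NEC}. When $R\geq0$ on the horizon it gives $\kappa\leq\sqrt{\pi/|\pt M|}$. Visser \cite{Vi} proved this bound in spherical symmetry and conjectured that the symmetry is not needed.

\subsection{The electric field}
\begin{lem}\label{point}
If \eqref{hyp} holds, then for all $s,s_0\in(0,a)$,
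\begin{equation*}
 \frac{L(s)-L(s_0)}{W'(s)}\leq b(s_0)(s-s_0).
\end{equation*}
\end{lem}
\begin{proof}
We have $L'=bW'$, where $b$ is positive and non-increasing and $W'$ is positive and increasing. If $s\geq s_0$, then $L'\leq b(s_0)W'(s)$ on $[s_0,s]$. If $s\leq s_0$, then $L'\geq b(s_0)W'(s)$ on $[s,s_0]$. In both cases the claim follows by integration.
\end{proof}

\begin{prop}\label{talenti}
If \eqref{hyp} holds, then
\begin{equation*}
 \int_MfL(|D|)\,dv\leq4\pi\int_{r_0}^\infty L(q/r^2)\,r^2dr .
\end{equation*}
\end{prop}
\begin{proof}
Since $M$ is simply connected, \eqref{maxwell} gives $fE=-\nabla\psi$ for a smooth function $\psi$. By \eqref{AF} we may assume that $\psi\to0$ at infinity. On the connected horizon $\nabla\psi=0$, so $\psi$ equals a constant $\Phi$ there. In $\mathring M$ it solves the linear elliptic equation
\begin{equation}\label{psi}
 \dv\big(\omega f^{-1}\nabla\psi\big)=0,\qquad \omega=|D|/W'(|D|),
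\end{equation}
where $\omega$ is smooth and positive. If $\Phi=0$, the maximum principle gives $D\equiv0$ and there is nothing to prove. Otherwise we may assume $\Phi>0$, after changing the sign of $D$. Then $0<\psi<\Phi$ in $\mathring M$.

For $0<\lambda<\Phi$, the set $U_\lambda=\{\psi>\lambda\}$ is a bounded neighbourhood of $\pt M$. Define non-increasing functions $v(\lambda)$ and $\varrho(\lambda)>r_0$ by
\begin{equation*}
 v(\lambda)=\int_{U_\lambda}f\,dv=\frac{4\pi}3\big(\varrho(\lambda)^3-r_0^3\big).
\end{equation*}
By Sard's theorem, almost every $\lambda$ is a regular value of $\psi$. For such $\lambda$, the outward normal of $S_\lambda=\{\psi=\lambda\}$ is $D/|D|$. The divergence theorem and Proposition \ref{iso} then give
\begin{equation*}
 \int_{S_\lambda}|D|\,d\mu=4\pi q,\qquad |S_\lambda|\geq4\pi\varrho(\lambda)^2 .
\end{equation*}
In particular $q>0$. Apply Lemma \ref{point} with $s=|D|$ and $s_0=q/\varrho(\lambda)^2$, and integrate over $S_\lambda$:
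\begin{equation}\label{level}
 \int_{S_\lambda}\frac{L(|D|)-L(s_0)}{W'(|D|)}\,d\mu\leq b(s_0)\big(4\pi q-s_0|S_\lambda|\big)\leq0 .
\end{equation}

We have $|\nabla\psi|=fW'(|D|)$, and $fL(|D|)=0$ wherever $\nabla\psi=0$. So the coarea formula yields
\begin{equation*}
 \int_MfL(|D|)\,dv=\int_0^\Phi\!\!\int_{S_\lambda}\frac{L(|D|)}{W'(|D|)}\,d\mu\,d\lambda ,\qquad
 \int_{S_\lambda}\frac{d\mu}{W'(|D|)}\leq-v'(\lambda),
\end{equation*}
the inequality holding for almost every $\lambda$. Combining these with \eqref{level}, we obtain
\begin{equation*}
 \int_MfL(|D|)\,dv\leq\int_0^\Phi L\big(q/\varrho(\lambda)^2\big)\big(-v'(\lambda)\big)\,d\lambda .
\end{equation*}
The last integrand is almost everywhere the derivative of the non-decreasing function
\begin{equation*}
 \lambda\longmapsto4\pi\int_{\varrho(\lambda)}^\infty L(q/r^2)\,r^2dr ,
\end{equation*}
whose values lie between $0$ and $4\pi\int_{r_0}^\infty L(q/r^2)\,r^2dr$. The proposition follows.
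\end{proof}

\section{Proof of the main theorem}\label{sec:6}

The estimates of \S\ref{sec:5} add up to exactly the mass of the model.

\begin{prop}\label{reverse}
If \eqref{hyp} holds, then $m\leq m_0$.
\end{prop}
\begin{proof}
By \eqref{AF}, the flux of $\nabla f$ at infinity is $4\pi m$. Integrating $\Delta f=2L(|D|)f$ over $M$ and using Propositions \ref{kappa} and \ref{talenti}, we get
\begin{equation*}
 m=\kappa r_0^2+\frac1{2\pi}\int_MfL(|D|)\,dv\leq\kappa_0r_0^2+2\int_{r_0}^\infty L(q/r^2)\,r^2dr .
\end{equation*}
The definition of $L$ gives
\begin{equation}\label{ode}
 \frac d{dr}\big(r^3W(q/r^2)\big)=r^2\big(W(q/r^2)-2L(q/r^2)\big),
\end{equation}
and $r^3W(q/r^2)\to0$ as $r\to\infty$. Hence
\begin{equation*}
 2\int_{r_0}^\infty L(q/r^2)\,r^2dr=r_0^3W(q/r_0^2)+\int_{r_0}^\infty W(q/r^2)\,r^2dr .
\end{equation*}
By \eqref{m0}, the upper bound for $m$ is $m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
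Proposition \ref{kappa} shows that $\kappa_0\geq\kappa>0$. From \eqref{model},
\begin{equation}\label{f0}
 (rf_0^2)'=1-2r^2W(q/r^2).
\end{equation}
The right side equals $2r_0\kappa_0$ at $r=r_0$. It is non-decreasing in $r$, because $W(s)/s$ is increasing for $s>0$. Thus $f_0>0$ on $(r_0,\infty)$.

By Propositions \ref{mono} and \ref{reverse}, $m=m_0$. So $Q\equiv m_0$, and \eqref{equality} holds for almost every $t$. The identity $Q(t)=m_0$ says that $\int_{\Sigma_t}H^2d\mu=16\pi f_0(r(t))^2$. Therefore, for almost every $t$,
\begin{equation*}
 H=h(t):=\frac{2f_0(r(t))}{r(t)}>0\qquad\text{on }\Sigma_t .
\end{equation*}

We now show that the flow is smooth, arguing as in \cite[\S8]{HI}. The equation $\int_\Sigma\mathrm{div}_\Sigma X\,d\mu=h\int_\Sigma\langle X,\nu\rangle\,d\mu$, for all smooth vector fields $X$, passes to $C^1$ limits. By Theorem \ref{HI}(a), for every $t>0$ both $\Sigma_t$ and $\Sigma_t'$ have constant weak mean curvature $h(t)$, and so they are smooth. Since $H=0$ on $\Sigma_t'\setminus\Sigma_t$, this set is empty. As $\Sigma_t$ is connected, $\Sigma_t'=\Sigma_t$. Thus the flow never jumps, and the surfaces $\Sigma_t$, $t>0$, fill $\mathring M$.

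Fix $t_1>0$. By Theorem \ref{HI}(e), the flow from $\Sigma_{t_1}$ is classical on a maximal interval $[t_1,T)$. The speed is constant on each leaf, so the flow is given by
\begin{equation*}
 F(y,t)=\exp_y\Big(\nu(y)\int_{t_1}^t\frac{dt'}{h(t')}\Big),\qquad y\in\Sigma_{t_1}.
\end{equation*}
By continuity all these leaves are umbilic. Hence $F(\cdot,t)$ pulls the metric of $\Sigma_t$ back to $e^{t-t_1}$ times that of $\Sigma_{t_1}$. Suppose that $T<\infty$. Then $F(\cdot,T)$ is a local isometry onto $\Sigma_T$ from a closed surface of the same area, so it is a diffeomorphism. By Theorem \ref{HI}(e), the flow continues classically from $\Sigma_T$, along the same normal geodesics. This contradicts the maximality of $T$.

Since $t_1$ was arbitrary and $dt/h=dr/f_0$, on $\mathring M$ we have
\begin{equation*}
 g=f_0(r)^{-2}dr^2+r^2\gamma,\qquad D=\frac q{r^2}\,f_0\pt_r ,
\end{equation*}
where $\gamma$ is a metric of area $4\pi$ on a closed connected surface. By \eqref{f0}, the scalar curvature of this warped product is
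\begin{equation*}
 R=\frac2{r^2}\big(K_\gamma-(rf_0^2)'\big)=\frac2{r^2}(K_\gamma-1)+4W(q/r^2).
\end{equation*}
Comparison with \eqref{R} gives $K_\gamma=1$, so $\gamma$ is the unit round metric on $\mathbb S^2$.

It remains to identify $f$. From \eqref{model},
\begin{equation*}
 r^2f_0f_0'=\frac{r_0}2+\int_{r_0}^rW(q/s^2)\,s^2ds-r^3W(q/r^2),
\end{equation*}
and then \eqref{ode} gives
\begin{equation*}
 \Delta f_0=r^{-2}f_0\,(r^2f_0f_0')'=2L(q/r^2)f_0 .
\end{equation*}
So $w=f-f_0$ satisfies $\Delta w=2Lw$ with $L\geq0$, and it tends to zero at the horizon and at infinity. The maximum principle gives $f=f_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A static Born--Infeld field consists of two divergence-free vector fields $D$ and $B$, which are smooth up to the horizon and decay as in \eqref{AF}. The momentum density of a static spacetime vanishes, which means $D\times B=0$. Put $s^2=|D|^2+|B|^2$ and $\omega=\sqrt{1+s^2/\beta^2}$. The remaining field equations are then
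\begin{gather*}
 \nabla^2f=f\big(\Ric+2\omega^{-1}(D\otimes D+B\otimes B)-2W(s)g\big),\qquad \Delta f=2L(s)f,\\
 d(f\omega^{-1}D)=d(f\omega^{-1}B)=0,
\end{gather*}
with $W$ as in \eqref{BI}. They are invariant under the duality rotations, that is, the constant rotations of the pair $(D,B)$.

As before, $R\geq0$, the inequality in \eqref{NEC} holds, and $\pt M$ is totally geodesic. These facts are all that Lemmas \ref{willmore} and \ref{exterior} use, so $M$ is simply connected. Write $f\omega^{-1}D=-\nabla\psi_1$ and $f\omega^{-1}B=-\nabla\psi_2$, where $\psi_1,\psi_2\to0$ at infinity. Both potentials are constant on the horizon, and after a duality rotation we may assume that $\psi_2=0$ there. Since $\dv(\omega f^{-1}\nabla\psi_2)=0$, the maximum principle gives $\psi_2\equiv0$, that is, $B\equiv0$. Theorem \ref{main} now applies.
\end{proof}

\end{document}
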